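\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\allowdisplaybreaks

\title{All Ramanujan Congruences Modulo Prime Powers for the Bailey-Slater SPT-Functions from Groups B, F, G, and J}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jennings-Shaffer introduced seven spt-type functions from Slater's Bailey pairs of groups B, F, G, and J, and proved fifteen congruences for them modulo $3$, $5$, and $7$. We determine every congruence $\spt_X(mn+b)\equiv0\pmod m$ for these functions in which $m$ is a prime power. For prime $m$ the fifteen are the only ones. For higher powers there are eight new sporadic congruences and three new infinite families. One family lives on the moduli $7,7^{13},7^{25},\dots$ and on no other power of $7$. The proofs use $\ell$-adic modular forms, traces of singular moduli, and the rank-crank PDE.
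\end{abstract}

\maketitle

\section{Introduction}

Let $p(n)$ count the partitions of $n$ and let $\spt(n)$ count the smallest parts in these partitions. Andrews \cite{Andrews} proved that $\spt(5n+4)$, $\spt(7n+5)$, and $\spt(13n+6)$ are divisible by $5$, $7$, and $13$ respectively. In \cite{JS} Jennings-Shaffer attached a function $\spt_X(n)$ of the same kind to each of the Bailey pairs $X=B2$, $F3$, $G4$, $AG4$, $J1$, $J2$, $J3$. By a \emph{Ramanujan congruence} $(m,b)$ for $X$, where $0\le b<m$, we mean the statement
\[
\spt_X(mn+b)\equiv0\pmod m\qquad\text{for all }n\ge0 .
\]
Theorem 2.1 of \cite{JS} gives fifteen of these, all with $m\in\{3,5,7\}$. The one for $J1$ is due to Patkowski \cite{Patkowski}.

Kiming and Olsson \cite{KO} and Ahlgren and Boylan \cite{AB} found all Ramanujan congruences of prime modulus for $p(n)$. Rolen \cite{Rolen1,Rolen2} has recently done the same for $\spt(n)$. Wang \cite{Wang} has proved general finiteness theorems for prime moduli, for forms of weight $1/2$ and for forms of weight $3/2$. Except for $J1$, our generating functions involve quasimodular terms or several weights at once, and we allow all prime powers. The mixing of weights is in fact responsible for several of the new congruences.

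We build on a number of earlier ideas. The spreading of a congruence over a square class is in the spirit of Radu \cite{Radu}, and the theta cycle arguments descend from \cite{KO,AB,AK}. Holomorphic projection was used to obstruct congruences by Beckwith, Raum, and Richter \cite{BRR}. The $\ell$-adic treatment of singular moduli goes back to Edixhoven \cite{Edixhoven}. Our congruences for $B2$ refine a relation between $\spt(n)$ and $p(n)$ modulo $5$ and $7$ due to Garvan \cite[Theorem 2.1]{Garvan1}. On the progressions in \eqref{F3three} with $j\ge1$, Hirschhorn and Sellers \cite{HS} found congruences modulo $3$ for partitions without repeated odd parts.

\section{Preliminaries and Statement of Results}

With the usual product notation, the series $S_X(q)=\sum\spt_X(n)q^n$ are
\begin{align*}
S_{B2}&=\sum_{n\ge1}\frac{q^{2n}}{(1-q^n)^2(q^{n+1};q)_\infty},&
S_{F3}&=\sum_{n\ge1}\frac{q^n(q^{2n+1};q^2)_\infty}{(1-q^{2n})^2(q^{2n+2};q^2)_\infty},\\
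S_{J2}&=\sum_{n\ge1}\frac{q^n}{(q^n;q)_{n+1}(q^{3n};q^3)_\infty},&
S_{G4}&=\sum_{n\ge1}\frac{(-1)^nq^{n^2+2n}(q^{4n+4};q^4)_\infty(-q^{2n+1};q^2)_\infty}{(q^{2n};q^2)_\infty^2},\\
S_{J3}&=\sum_{n\ge1}\frac{q^{2n}}{(q^n;q)_{n+1}(q^{3n};q^3)_\infty},&
S_{AG4}&=\sum_{n\ge1}\frac{(-1)^nq^{n^2}(q^{4n+4};q^4)_\infty(-q^{2n+1};q^2)_\infty}{(q^{2n};q^2)_\infty^2},
\end{align*}
and $S_{J1}=S_{J2}+S_{J3}$. These functions satisfy the following new congruences.

\begin{theorem}\label{ThmNew}
For $n,j\ge0$,
\begin{align}
\spt_{B2}(25n+1)\equiv\spt_{B2}(25n+9)&\equiv0\pmod{25},\label{B25}\\
\spt_{B2}(49n+1)&\equiv0\pmod{49},\label{B49}\\
\spt_{J2}(3^kn)&\equiv0\pmod{3^k}&&(k=2,3),\label{J2new}\\
\spt_{J3}(3^kn+1)&\equiv0\pmod{3^k}&&(k=2,3,4),\label{J3new}\\
\spt_{F3}\left(3^{2j+1}n+\tfrac{23\cdot3^{2j}+1}8\right)&\equiv0\pmod{3^{2j+1}},\label{F3three}\\
\spt_{F3}\left(7^{12j+1}n+\tfrac{r\cdot7^{12j}+1}8\right)&\equiv0\pmod{7^{12j+1}}&&(r=31,47,55).\label{F3seven}
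\end{align}
Furthermore, if $8n-1=3^vd'$ with $v\ge1$ and $3\nmid d'$, then
\begin{equation}\label{J1new}
\spt_{J1}(n)\equiv0\pmod{3^{e(n)}},\qquad
e(n)=\begin{cases}
(3v+1)/2&v\text{ odd},\ d'\equiv1\pmod3,\\
(3v-1)/2&v\text{ odd},\ d'\equiv2\pmod3,\\
3v/2&v\text{ even},\ d'\equiv1\pmod3,\\
3v/2+3&v\text{ even},\ d'\equiv2\pmod3.
\end{cases}
\end{equation}
\end{theorem}

Our main result is that there are no others.

\begin{theorem}\label{ThmMain}
Let $m>1$ be a prime power. Then $(m,b)$ is a Ramanujan congruence for $X$ if and only if it appears in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}
\hline
$X$&$m$ prime (from \cite{JS})&$m$ not prime\\\hline
$B2$&$(5,1)$, $(5,4)$, $(7,1)$, $(7,5)$&$(25,1)$, $(25,9)$, $(49,1)$\\
$F3$&$(3,0)$, $(5,0)$, $(5,4)$, $(7,0)$, $(7,4)$, $(7,6)$&\eqref{F3three} and \eqref{F3seven} with $j\ge1$\\
$G4$&$(5,4)$&none\\
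$AG4$&$(5,4)$&none\\
$J1$&$(3,2)$&$(3^k,b)$ with $b\equiv2\pmod 3$, $2\le k\le e(b)$\\
$J2$&$(3,0)$&$(9,0)$, $(27,0)$\\
$J3$&$(3,1)$&$(9,1)$, $(27,1)$, $(81,1)$\\\hline
\end{tabular}
\end{center}
\end{theorem}

The entries of the table hold by \cite{JS} and Theorem \ref{ThmNew}. To exclude all other pairs for $B2$, $J1$, $J2$, and $J3$ we use Theorem 1.1 of Rolen's preprint \cite{Rolen1}, which we call \emph{Rolen's theorem}: if a prime $\ell\ge5$ divides $\spt(n)$ whenever $24n\equiv1\pmod\ell$, then $\ell\in\{5,7,13\}$.

In Section 3 we describe the modularity of the $S_X$, and in Section 4 we prove some general lemmas. In Sections 5 through 8 we prove both theorems for groups B, F, G, and J in turn. In Section 9 we show that the natural extension of Theorem \ref{ThmMain} to all $m$ is false. Individual coefficients quoted along the way come from expanding the series in question.

\section{Modularity of the Generating Functions}

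We put $q=e^{2\pi i\tau}$, $\Theta=q\frac d{dq}$, $\eta_j=\eta(j\tau)$, $\Phi(q)=\sum\sigma(n)q^n$, and
\begin{gather*}
P=\frac1{\eta_1},\qquad \vartheta=\frac{\eta_2^2}{\eta_1}=\sum_{r>0\text{ odd}}q^{r^2/8},\qquad g=\frac{\eta_1^3}{\eta_2^2},\qquad A=2E_2(2\tau)-E_2(\tau),\qquad B=\frac A\vartheta,\\
\M=\sum_{n\ge0}\bigl(12\spt(n)+(24n-1)p(n)\bigr)q^{n-1/24}.
\end{gather*}
We also use the cubic theta functions $a=1+6\sum_{n\ge1}\sum_{e\mid n}\leg e3q^n$ and $c=3\eta_3^3/\eta_1$. With $a_3=a(3\tau)$ and $c_3=c(3\tau)$ they satisfy \cite{BBG}
\begin{equation}\label{cubic}
a=a_3+2c_3,\qquad \frac1{\eta_1^3}=\frac{\eta_9^3}{\eta_3^{10}}(a_3^2+a_3c_3+c_3^2),\qquad a^2=1+12\Phi(q)-36\Phi(q^3).
\end{equation}

Let $\delta=24$ for groups B and G, and $\delta=8$ for groups F and J. We write $\cS_X=q^{-1/\delta}S_X=\sum s_X(d)q^{d/\delta}$, so that $d=\delta n-1$. In general $f(d)$ is the coefficient of $q^{d/\delta}$ in $f$. Since $\spt_{B2}(n)=\spt(n)-p(n)$, we have $12\cS_{B2}=\M-24\Theta P-12P$. Letting $z\to1$ in Theorem 2.2 of \cite{JS} gives
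\begin{gather}
\cS_{F3}=\frac{\Phi(q)-\Phi(q^2)}\vartheta=\frac1{16}\left(B+8\Theta(\vartheta^{-1})\right),\label{genF}\\
\cS_{G4}=-\frac1{\eta_2^2}\sum_{r\equiv1\,(4)}\frac{r^2+2r-3}{32}q^{r^2/8},\qquad
\cS_{AG4}=-\frac1{\eta_2^2}\sum_{r\equiv1\,(4)}\frac{r^2-6r+5}{32}q^{r^2/8}.\label{genG}
\end{gather}
In \eqref{genG} the powers $r^2$, $r$, and $1$ contribute a quasimodular form of weight $3/2$, a multiple of $g$, and a multiple of $P$.

For group J we define
\begin{align*}
R(z)&=\frac1{(q^3;q^3)_\infty}\sum_{n\equiv1\,(3)}\frac{(-1)^{n+1}q^{n(n+1)/2}}{1-zq^n}=\sum\rho(i,n)z^iq^n,\\
T(z)&=\frac{q(q^3;q^3)_\infty^5}{(zq,q^2/z;q^3)_\infty^3}=\sum t(i,n)z^iq^n,
\end{align*}
and $D=q^{-1/8}R(1)$. Both series are supported on $i\equiv n-1\pmod3$. Bailey's Lemma at $z\to1$ gives $(q^3;q^3)_\infty S_X=\Phi(q)+\sum_{n\ge1}\alpha_n^Xq^n/(1-q^n)^2$, with $\alpha^X_n$ as in \cite{JS}. We combine this with the classical identity $\Phi(q)=\sum_{n\ne0}(-1)^{n+1}q^{n(n+1)/2}/(1-q^n)^2$ for $J2$ and $J3$, and with Andrews' formula \cite{Andrews} for $\sum\spt(n)q^n$ for $J1$. The result is
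\begin{equation}\label{genJ}
\spt_{J2}(n)=\sum_i(i+1)\rho(i,n),\qquad\spt_{J3}(n)=\sum_ii\rho(i,n),\qquad12\cS_{J1}=\M(3\tau)+\frac{a^2}{\eta_3}.
\end{equation}
Thus $2\cS_{J2}=\cS_{J1}+D$ and $2\cS_{J3}=\cS_{J1}-D$. The rank-crank PDE of Atkin and Garvan \cite{AG}, with $(z,q)$ replaced by $(zq,q^3)$, reads
\begin{equation}\label{PDE}
\left(n+\tfrac12i(i+1)\right)\rho(i,n)=t(i,n).
\end{equation}

The series $\M/12$ and $D$ are mock modular of weights $\kappa=3/2$ and $\kappa=1/2$. Their nonholomorphic parts are respectively
\[
\sum_{r>0}\frac{r\phi(r)}{2\sqrt\pi}\Gamma\left(-\tfrac12,\tfrac{4\pi r^2\operatorname{Im}\tau}{24}\right)q^{-r^2/24},\qquad
\sum_{r>0}\frac{\phi(r)}{\sqrt\pi}\Gamma\left(\tfrac12,\tfrac{4\pi r^2\operatorname{Im}\tau}8\right)q^{-r^2/8}.
\]
For $\M/12$ we have $2\phi(r)=\leg{12}r$, and $\eta_1$ times the completion has weight $2$ on $\mathrm{SL}_2(\Z)$; see \cite{Bringmann} and \cite[Theorem 2.1]{Garvan2}. The series $D$ is a level three Appell sum at a $3$-torsion point, divided by $\eta_3$. By \cite{Zwegers}, $\eta_3$ times its completion has weight $1$ on $\Gamma_1(3)$. Here $\phi$ is odd, periodic, and supported on odd $r$, with $\phi(3r)=\pm\leg{-4}r$ for a fixed sign and $\phi(r)=\pm\frac12$ for $(r,6)=1$.

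We call a weakly holomorphic quasimodular or mock modular form $f$ with rational coefficients \emph{admissible} if $f(24\tau)$ lives on some $\Gamma_0(2^i3^j)$ with a character modulo $12$. The pure weight parts of each $\cS_X$ are admissible. So is $\sum(2i+1)^et(i,n)q^{n-1/8}$ for each $e\ge0$, since it is $\eta_3^8/\eta_1^3$ times a quasimodular form of weight $e$ on $\Gamma_1(3)$.

\section{General Lemmas}

Throughout, $\ell$ is a prime, $\nu$ is the $\ell$-adic valuation, and $(Uf)(d)=f(\ell d)$. For a set $C$ of integers, $f^C$ is the part of $f$ with $d\in C$.

\begin{lemma}\label{LemKatz}
Let $f=\sum f_\kappa$ be a finite sum of admissible forms of weights $\kappa\in\frac12+\Z$. Let $C$ be a union of residue classes modulo $24\ell^e$ which avoids the support of their nonholomorphic parts. If $f^C\equiv0\pmod{\ell^k}$, then
\[
\sum_\kappa u^{\kappa+1/2}f_\kappa(d)\equiv0\pmod{\ell^k}\qquad\text{whenever }u\equiv1\!\!\pmod{12},\quad\ell\nmid u,\quad u^2d\in C.
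\]
\end{lemma}
\begin{proof}
We replace $\tau$ by $24\tau$ and write $f_\kappa^C$ as a combination of translates of $f_\kappa$. For a suitable power $N$ of $6\ell$, the usual twisting computation shows that a matrix in $\Gamma_0(N)$ with lower right entry $u$ carries $f_\kappa^C$ to $f_\kappa^{u^{-2}C}$. After multiplication by $\sum q^{n^2}$ the weights are $\kappa+1/2$. The sum, divided by $\ell^k$, then lies in Katz's ring of $\ell$-adic modular functions, by the $q$-expansion principle. That ring is stable under an operator which acts as $u^w\langle u\rangle$ on forms of weight $w$ on $\Gamma_1(N)$ and as $u^2$ on $E_2$ \cite[Chapter V]{Katz76}. Applying this operator gives the result.
\end{proof}

Suppose $\ell\nmid\delta$. The \emph{class} of a nonzero integer $d_0$ is the set of $d\equiv-1\pmod\delta$ in $d_0(\Z_\ell^\times)^2$. It is \emph{split} if $-d_0$ is a square in $\Z_\ell$. The nonsplit class of valuation $0$ is the \emph{inert} class.

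Given a Ramanujan congruence $(\ell^k,b)$, we fix $d_0\equiv\delta b-1\pmod{\delta\ell^k}$ and put $v=\nu(d_0)$. If $\ell^k\mid\delta b-1$, we choose $d_0$ nonsplit with $v=k$. Thus $v\le k$, and $v<k$ in the split case.

\begin{corollary}\label{CorSep}
Let $\ell\ge5$ and write $\cS_X=f_{-1/2}+f_{1/2}+f_{3/2}$ by weight. Suppose $d_0$ is nonsplit or $\cS_X$ has no mock part. Then for all $d$ in the class of $d_0$,
\[
f_{1/2}(d)\equiv f_{-1/2}(d)+\frac{d_0}df_{3/2}(d)\equiv0\pmod{\ell^k},\qquad f_{-1/2}(d)\equiv f_{3/2}(d)\equiv0\pmod{\ell^v}.
\]
\end{corollary}
\begin{proof}
In Lemma \ref{LemKatz} we let $u$ approximate the two square roots of $d_0/d$ in $\Z_\ell$. This gives the first pair of congruences. We may also multiply $u$ by $1+\ell^{k-v}$ if $v<k$, and by $2$ if $v=k$. This gives the second pair.
\end{proof}

The next lemma handles the classes that meet a nonholomorphic part.

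\begin{lemma}\label{LemMock}
Let $f=\M/12$, or let $f=D$ and $\ell$ be odd. Let $C$ be a residue class containing $-r_0^2$, where $r_0>0$ and $\phi(r_0)\ne0$, and let $\alpha\in\Z$. Suppose $\alpha f^C$ is congruent modulo $\ell^k$ to a sum of weakly holomorphic quasimodular forms of half-integral weights with rational coefficients. Then $k\le\nu(\alpha r_0)$.
\end{lemma}
\begin{proof}
We replace $\tau$ by $\delta\tau$. Let $\phi_C(r)$ be $\phi(r)$ if $-r^2\in C$ and $0$ otherwise. Let $\Pi$ be an even period of $\phi_C$ and take $\ell^K>2r_0\Pi$. Let $\psi$ be the function modulo $2\ell^K$, with the parity of $\phi$, that is supported on $\pm r_0$ and has $\psi(r_0)=1$. We multiply the completion of $f^C$ by $\theta=\sum_{s>0}\psi(s)s^{3/2-\kappa}q^{s^2}$, remove the poles with a weakly holomorphic form of weight $2$, and take the holomorphic projection (compare \cite{Mertens}). For $N=s^2-r^2>0$ we have
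\[
N\int_0^\infty\Gamma(1-\kappa,r^2x)e^{-Nx}\,dx=\Gamma(1-\kappa)\left(1-(r/s)^{2-2\kappa}\right).
\]
Hence $f^C\theta+\Lambda$ is weakly holomorphic and quasimodular, where
\[
\Lambda=\sum_{s>r>0}(s-r)\phi_C(r)\psi(s)q^{s^2-r^2}=\sum_M\lambda(M)q^{4M},\qquad
\lambda(M)=\sum_{xy=M,\ 0<x<y}2x\phi_C(y-x)\psi(x+y).
\]
So $\alpha\Lambda$ is congruent modulo $\ell^k$ to a sum of such forms of integral weights.

To any given $\ell$-adic precision, the image of each of these forms under a high power $U^t$ is congruent to a holomorphic modular form. Indeed, we replace $E_2$ by $E_2(\tau)-\ell^nE_2(\ell^n\tau)$. As in \cite{Treneer}, $U^t$ removes the poles at the cusps whose denominators contain the full power $\ell^n$ of $\ell$ in the level. A high $\ell$-power of $\Delta(\tau)^{\ell^n}/\Delta(\ell^n\tau)$ removes the others. By Serre \cite[6.4]{Serre76}, there are infinitely many primes $Q$ whose Hecke operator acts as $2$ on all of these forms, to the given precision. With $M=r_0\Pi\ell^t$ we obtain $\alpha\lambda(MQ)\equiv2\alpha\lambda(M)\pmod{\ell^k}$ for some prime $Q>M$.

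We now compute $\lambda(M)$ and $\lambda(MQ)$ modulo $\ell^{\nu(r_0)+1}$, for large $t$. In both sums $x\mid M$, and only terms with $\nu(x)\le\nu(r_0)$ matter. For these $x\mid r_0\Pi$ and $\ell^K\mid y$, so $x\equiv\pm r_0\pmod{\ell^K}$ and therefore $x=r_0$. Both sums are thus congruent to $2r_0\phi(-r_0)$. Since $2\phi(r_0)$ is a unit, $\lambda(MQ)-2\lambda(M)$ has valuation $\nu(r_0)$.
\end{proof}

For the next three lemmas $\ell\ge5$, and we work modulo $\ell$ with weakly holomorphic forms of level prime to $\ell$. The filtration $w(f)$ is the least weight of a form congruent to $f$. In half-integral weight we define it as $w(\eta_1^\ell f)-\ell/2$, noting that $\Theta\eta_1^\ell=0$. We recall the following facts \cite{Serre73,Katz77,Jochnowitz}.
\begin{enumerate}
\item[(F1)] The weight of a nonzero $f$ is determined modulo $\ell-1$, and $w(f^\ell)=\ell w(f)$.
\item[(F2)] We have $w(\Theta f)\le w(f)+\ell+1$, with equality exactly when $\ell\nmid2w(f)$. Also $\Theta$ commutes with the action of $\mathrm{SL}_2(\Z)$.
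\item[(F3)] We have $(Uf)^\ell=f-\Theta^{\ell-1}f$. Hence $w(Uf)\le\ell+(w(f)-1)/\ell$, and in half-integral weight $w(Uf)\equiv w(f)+\frac{\ell-1}2\pmod{\ell-1}$.
\item[(F4)] If $f\ne0$ is a cusp form of integral weight $3\le w\le\ell-1$ with $Uf=0$, then $w(\Theta^{\ell+1-w}f)=\ell+3-w$.
\end{enumerate}
The first lemma is the argument of Kiming and Olsson \cite{KO}.

\begin{lemma}\label{LemKO}
Suppose $\ell\nmid2w(f)$, and $f(d)=0$ for all $d$ with $\leg d\ell=\epsilon$, where $\epsilon=\pm1$ is fixed. Then $2w(f)\equiv2i+1\pmod\ell$ for some $0\le i\le\frac{\ell-3}2$, and some nonzero $\Theta^nf$ has filtration $w(f)-(i-1)(\ell+1)$.
\end{lemma}
\begin{proof}
We have $\Theta^{(\ell+1)/2}f=\pm\Theta f\ne0$, so $w(\Theta^nf)$ has period $\frac{\ell-1}2$ for $n\ge1$. At a multiple of $\ell$ the filtration changes by $\ell+1-s(\ell-1)$ with $s\ge1$, and over one period these $s$ sum to $\frac{\ell+1}2$. The next multiple of $\ell$ comes $\ell-s$ steps later, so $\ell-s\le\frac{\ell-1}2$. There is thus one drop per period, with $s=\frac{\ell+1}2$. Starting from the low point, the doubled filtrations are $3,5,\dots,\ell$ modulo $\ell$. Locating $\Theta f$ in this cycle gives the lemma.
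\end{proof}

\begin{lemma}\label{LemP}
If $\ell\ge13$, then $P$ does not vanish modulo $\ell$ on any class of positive valuation.
\end{lemma}
\begin{proof}
By \cite{AB}, $UP\ne0$. By (F3) it lies in the reduction of $\eta_1^rM_s(\mathrm{SL}_2(\Z))$, where $0<r<24$, $r\equiv-\ell\pmod{24}$, and $r+2s=\ell-2$. On this space $U^2\equiv T(\ell^2)$. By Yang \cite[Theorem 1]{Yang}, the space is isomorphic as a Hecke module to the twist by $\leg{12}\cdot$ of the new subspace of $S_{\ell-3}(\Gamma_0(6))$ with Atkin-Lehner signs $-\leg8r$ at $2$ and $-\leg{12}r$ at $3$.

By Euler's criterion, a newform $f$ with these signs begins $q+q^2/4+q^3/9+q^4/16$ modulo a prime above $\ell$. If $Uf=0$, then by (F4) $\Theta^4f=q+4q^2+9q^3+16q^4+\cdots$ is the reduction of a form in $S_6(\Gamma_0(6))$. The coefficients of every such form satisfy $a_4=4a_1-6a_2-4a_3$, which forces $\ell\mid72$. So $U^2$ is injective on our space, and $U^vP\ne0$ for all $v\ge1$.

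The cusp form $U^vP$ has filtration $\ell-\frac32$ for even $v$ and $\frac{\ell-2}2$ for odd $v$. Lemma \ref{LemKO} excludes the first value. For the second it gives $i=\frac{\ell-3}2$ and a nonzero cusp form of negative filtration, which is impossible.
\end{proof}

\begin{lemma}\label{LemW}
Modulo a prime $\ell\ge5$ the following hold.
\begin{enumerate}
\item[(i)] If $\M+24\mu\Theta P$ vanishes on the inert class, then $\mu=0$.
\item[(ii)] If $\M$ vanishes on a nonsplit class, then $\ell\in\{5,7,13\}$.
\item[(iii)] Neither $B$ nor $\cS_{J1}$ vanishes on a nonsplit class, and $\cS_{F3}$ does not vanish on the inert class.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(F,Y)$ be $(\M,P)$, $(B,\vartheta^{-1})$, or $(\M+(a+2c)^2P,P)$. The last $F$ is $12\cS_{J1}(\tau/3)$, which we index with $\delta=24$. Put $\chi(d)=\leg{-d}\ell$, and let $\chi f$ denote the twist of $f$. We claim that, with a sign independent of $d$,
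\begin{equation}\label{Hecke}
F(\ell^2d)\equiv\pm(1-\chi(d))F(d)\pmod\ell.
\end{equation}
For $\M$ this is due to Ono \cite{Ono}, and the sign is $\leg{12}\ell$. Next let $W\in M_2(\Gamma(3))$ have integral coefficients. Then $\eta_1\cdot(WP)|T(\ell^2)$ is a multiple of the trace of $W(\ell^2\tau)\eta_1/\eta_{\ell^2}$ down to $\Gamma(3)$. This operation commutes with $\mathrm{SL}_2(\Z)$ because $\ell^2\equiv1\pmod3$. Hence the weight $2$ form $\eta_1\bigl((WP)|T(\ell^2)-\leg{12}\ell WP\bigr)$ has principal part and constant term divisible by $\ell$ at every cusp. It vanishes modulo $\ell$, since $X(3)$ has genus zero. The same argument on $\Gamma_0(2)$ gives $B|T(\ell^2)\equiv B$ for every odd $\ell$. This proves \eqref{Hecke}.

Let $h=F-\chi F$. When $F$ involves $\M$, subtracting $\leg{12}\ell\ell\M(\ell^2\tau)$ from $h$ cancels the nonholomorphic part. A form with level structure $\Gamma_0(\ell^2)$ at $\ell$ is an $\ell$-adic form of level prime to $\ell$ \cite{Serre73}, so $h$ is a modular form modulo $\ell$. We have $Uh=UF$ and $U^2h=\pm h$. Therefore $h$ has no poles, and (F3) gives $w(h)\le\ell+\frac12$ and $w(UF)\le\frac{\ell+2}2$.

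By \eqref{Hecke}, if $F$ vanishes on a nonsplit class, then it vanishes on the inert class or on a class of valuation $1$. In the latter case $UF=0$, because Lemma \ref{LemKO} excludes the filtration $\frac{\ell+2}2$ and lower filtrations are negative. Then $h=0$, so $F$ again vanishes on the inert class.

Now suppose $F+\mu\delta\Theta Y$ vanishes on the inert class, and put $h'=h+\mu\delta\Theta Y$. Comparing coefficients gives $\chi h'=\mu\delta\Theta Y$, which has filtration at most $\ell+\frac12$. If $w(h')=\ell+\frac12$, then (F2) would give $w(\chi h')=\ell+\frac12+\frac{\ell^2-1}2$. So $w(h')\le\frac32$, and $h'/Y$ is a holomorphic form of weight $2$.

For $F=\M$ this form has level one and so is zero. Its constant term gives $\mu=0$, so $h=0$ and $U\M=0$. Now (i) holds, and Rolen's theorem gives (ii).

For $F=B$ we find that $h'$ is a multiple of $B$. The pole at $\infty$ shows that the multiple is $-\mu$. The constant term at the cusp $0$, which is nonzero for $B$ and is killed by $\Theta$, shows that the multiple is $1$. So $\mu$ is neither $0$ nor $1$, which proves the claims about $B$ and $\cS_{F3}$.

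For the third $F$, with $\mu=0$, the form $\eta_1h$ is a cusp form of weight $2$ on $\Gamma(3)$, so $h=0$ and $UF=0$. Separating $d$ modulo $3$, we see that $U$ kills $\M+a^2P$, $acP$, and $c^2P$. By (F2) and (F3), the space of $W\in M_2(\Gamma(3))$ over $\overline{\mathbb F}_\ell$ with $U(WP)=0$ is stable under $\mathrm{SL}_2(\Z)$. It contains $ac$ and $c^2$, which span the forms vanishing at $\infty$, so it is the whole space. Hence $U\M=0$ and $\ell\in\{5,7,13\}$. But $s_{J1}(15)=3$, $s_{J1}(7)=1$, and $s_{J1}(39)=9$ contradict $UF=0$.
\end{proof}

Lastly we recall an estimate from the theory of the canonical subgroup \cite[Chapter 3]{Katz73}. Let $\ell$ be odd and let $\mathfrak h$ be the valuation of the Hasse invariant on $X_0(2)$. For $0<s<\ell/(\ell+1)$, the value of $\ell Uf$ at a point with $\mathfrak h=s$ is a sum of values of $f$ at points with $\mathfrak h=s/\ell$. Thus
\begin{equation}\label{Lubin}
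\nu(f)\ge\mu\ \text{ on }\ \mathfrak h=s/\ell\qquad\text{implies}\qquad\nu(Uf)\ge\mu-1\ \text{ on }\ \mathfrak h=s.
\end{equation}

\section{Congruences for $S_{B2}(q)$}

\begin{proof}[Proof of \eqref{B25} and \eqref{B49}]
Let $\ell\in\{5,7\}$ and let $C$ be the inert class. We claim that
\begin{equation}\label{B2rel}
23\spt(n)\equiv(24n-1)p(n)\pmod{\ell^2}\qquad\text{for }24n-1\in C.
\end{equation}
This is equivalent to $W=\eta_1(23\M-35\cdot24\,\Theta P)^C\equiv0\pmod{\ell^2}$. The form $W$ is quasimodular of weight $2$ on $\Gamma_0(\ell^2)$. Replacing $E_2$ by $E_2(\tau)-\ell^2E_2(\ell^2\tau)$ makes it modular and does not change it modulo $\ell^2$. Writing it in terms of translates of $\M$ and $P$, we see that its only poles are at the $\ell-1$ cusps of denominator $\ell$, with orders at most $(\ell^2-1)/24$. By Sturm's argument, taking the norm to level one, it suffices to check \eqref{B2rel} for
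\[
n\le\frac{\ell(\ell+1)}6+\frac{(\ell-1)(\ell^2-1)}{24},
\]
that is, for $n\le9$ or $n\le21$. For $\ell=5$ and $n=1,2,6,7$, the numbers $\bigl((24n-1)p(n)-23\spt(n)\bigr)/\ell^2$ are $0,1,39,68$. For $\ell=7$ and $n=1,3,4,8,10,11,15,17,18$ they are $0,2,5,59,149,225,1013,1975,2726$. This proves \eqref{B2rel}, and the case $n\equiv1\pmod{\ell^2}$ gives $(25,1)$ and $(49,1)$.

For $(25,9)$ we take $\ell=5$ and use Garvan's identity \cite{Garvan2}
\[
U\M+5\M(5\tau)=\frac{5\mathcal E}{\eta_5}\left(125\frac{\eta_5^6}{\eta_1^6}-1\right),\qquad\mathcal E=\tfrac14\bigl(5E_2(5\tau)-E_2(\tau)\bigr).
\]
Modulo $5$ we have $\Theta(\mathcal E/\eta_5)\equiv\Delta/\eta_5\equiv\eta_5^5/\eta_1^6=\frac15UP$. Comparing coefficients gives $2i\spt(5i-1)\equiv-p(5i-1)\pmod{25}$ for $5\nmid i$, and we take $i\equiv2\pmod5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain} for $B2$]
If $\ell\le3$ or $d_0$ is split, the progression contains some $d=-r_0^2$ with $(r_0,6)=1$ and $\nu(r_0)<k$. This contradicts Lemma \ref{LemMock}. So $\ell\ge5$ and $d_0$ is nonsplit. For $d=24n-1$ in the class of $d_0$, Corollary \ref{CorSep} gives
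\begin{equation}\label{B2sep}
(d_0/d)\spt(n)\equiv p(n)\pmod{\ell^k},\qquad\spt(n)\equiv p(n)\equiv0\pmod{\ell^v}.
\end{equation}

Let $v=0$. Lemma \ref{LemW}, with $\mu=-1-12/d_0$, gives $d_0\equiv-12\pmod\ell$ and $\ell\in\{5,7,13\}$. For $\ell=13$ this $d_0$ is split. For $\ell=5,7$, taking $n=1$ in \eqref{B2sep} gives $b=1$. Taking $n=2$ or $n=3$ respectively then gives $\ell^k\mid25$ or $\ell^k\mid98$.

Let $v\ge1$. Lemmas \ref{LemP} and \ref{LemW} give $\ell\in\{5,7\}$. For $i\ge3$, Garvan \cite{Garvan2} proved that
\[
\spt\left(\tfrac{\ell^id+1}{24}\right)\equiv-\ell\spt\left(\tfrac{\ell^{i-2}d+1}{24}\right)
\]
modulo $5^{2i-3}$ if $\ell=5$, and modulo $7^{\lfloor(3i-2)/2\rfloor}$ if $\ell=7$. The three nonsplit classes of valuation $1$ or $2$ contain $n=4,9,24$ for $\ell=5$, with $\spt(n)=10,80,6545$. For $\ell=7$ they contain $n=5,19,47$, with $\spt(n)=14,1820,706671$. These all have valuation $1$. By induction, each nonsplit class of valuation $v$ has a value of $\spt$ of valuation $\lceil v/2\rceil$. By \eqref{B2sep} this forces $v=1$.

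The case $k=1$ is in the table, so let $k\ge2$ and $d_0=\ell d_1$. We use the first congruence of \eqref{B2sep}. For $\ell=7$ and $d_1$ a quadratic residue, $n=19$ gives $7\mid d_1$. For $d_1$ a nonresidue, $n=12$ gives $d_1\equiv4\pmod7$. For $\ell=5$ and $d_1$ a residue, $n=4$ gives $d_1\equiv2\pmod5$. Each of these is a contradiction. For $\ell=5$ and $d_1$ a nonresidue, $n=9$ and $n=14$ give $16d_1\equiv258$ and $88d_1\equiv1809\pmod{5^{k-1}}$. Hence $5^{k-1}\mid6240$, so $k=2$ and $b=9$.
\end{proof}

\section{Congruences for $S_{F3}(q)$}

We begin with a formula for $s_{F3}$ on the split classes. Let $\Delta_8=\eta_1^8\eta_2^8$ and $E=\frac13(4E_4(2\tau)-E_4(\tau))$, so that $E^2=A^4-256\Delta_8$. We define
\[
x=\frac{\Delta_8}{A^4},\qquad y=\frac{\Delta_8}{E^2},\qquad H=\frac1x-104,\qquad F=\frac{AE}{\Delta_8}=q^{-1}-48-2692q-\cdots,\qquad Z=H+\Theta F.
\]
All of these are invariant under the Fricke involution $W_2$. The coefficients of $q^3$, $q^5$, and $q^7$ in the Hauptmodul $H=q^{-1}+4372q+\cdots$ are $1240002$, $74428120$, and $2206741887$.

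For $0<d\equiv7\pmod8$, let $\Tr_d(f)$ be half the sum of $f$ over the CM points of the $\Gamma_0(2)$-classes of positive forms $[2\alpha,\beta,\gamma]$ of discriminant $-d$. Zagier \cite[\S8]{Zagier} showed that $q^{-1/8}-\sum\Tr_d(H)q^{d/8}$ has weight $3/2$. By the theta lift of Bruinier and Ono \cite[\S3]{BO}, $q^{-1/8}-\sum d^{-1}\Tr_d(\partial F)q^{d/8}$ has weight $-1/2$, where $\partial F=\Theta F+F/(2\pi\operatorname{Im}\tau)$. Both series have the multiplier of $1/\vartheta$ and no pole at $0$, so they equal $B$ and $1/\vartheta$. By \eqref{genF}, $16s_{F3}(d)=-\Tr_d(H+\partial F)$.

For odd $n$ let $T_n$ be the sum over the sublattices of index $n$. For an odd prime $Q$ we have the usual relation \cite[\S6]{Zagier}
\begin{equation}\label{TrHecke}
\Tr_d(T_Qf)=\Tr_{dQ^2}(f)+\leg{-d}Q\Tr_d(f)+Q\Tr_{d/Q^2}(f).
\end{equation}
Suppose $\leg{-d}\ell=1$. Iterating \eqref{TrHecke} gives $\Tr_{\ell^{2j}d}(f)=\Tr_d(T_{\ell^j}f-T_{\ell^{j-1}}f)$. The CM points of discriminant $-d$ are canonical lifts of ordinary points. So $\Tr_d$ extends to $\ell$-adic modular functions, respects congruences of $q$-expansions, and has $\Tr_d(\partial f)=\Tr_d(\Theta f)$ \cite[Chapter VIII]{Katz76}. The Frobenius lift $V\colon q\mapsto q^\ell$ permutes these points, and $T_{\ell^j}=\sum_i\ell^iV^{j-i}U^i$. Therefore
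\begin{equation}\label{Trace}
16s_{F3}(\ell^{2j}d)=-\ell^j\Tr_d(U^jZ),\qquad U^jZ=U^jH+\ell^j\Theta U^jF,
\end{equation}
and likewise $B(\ell^{2j}d)=-\ell^j\Tr_d(U^jH)$.

\begin{lemma}\label{LemZ}
Let $j\ge1$. For $\ell=3$, $U^jZ\equiv-16\cdot3^{j+1}\Theta E\pmod{3^{j+2}}$. For $\ell=5$, $5^{-j}U^jZ$ is a nonzero multiple of $y$ modulo $5$. For $\ell=7$, $7^{-j}U^jZ\equiv(5^j-1)y\pmod7$.
\end{lemma}
\begin{proof}
The forms $A^3$, $E$, and $AE$ are $1$ modulo $9$, $5$, and $7$ respectively. Multiplying $F$ by them gives $W_2$-eigenforms of weights $4$, $2$, and $4$. To these moduli $U$ agrees with the Hecke operator, and it removes the pole. The holomorphic forms with the resulting signs are spanned by $E$, $A$, and $A^2$. Hence
\[
U^jF\equiv-48E\pmod9,\qquad U^jF\equiv-48A\pmod5,\qquad U^jF\equiv-48A^2\pmod7.
\]
In the last two cases $\Theta U^jF$ is a $W_2$-invariant cuspidal function of filtration $2(\ell-1)$, hence a multiple of $y$. It is $3y$ for $\ell=5$ and $-y$ for $\ell=7$.

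The Hasse invariant lifts to $A$, $E$, or $AE$. So the $W_2$-invariant $\ell$-adic functions vanishing at the cusps have as a basis the positive powers of $x$, of $y$, or of both. Put $|x^i|=4i$ and $|y^i|=2i$. By \eqref{Lubin} and Cauchy's inequality, the coefficient of a basis element $e'$ in $Ue$ has valuation at least
\begin{equation}\label{bound}
\frac{\ell|e'|-|e|}{\ell+1}-1.
\end{equation}
The same bound holds for $UH$, with $|H|=0$.

Let $\ell=3$. The coefficient of $x^i$ in $UH$ has valuation at least $i+2$, by \eqref{bound} for $i\ge2$ and because $27\mid1240002$. By \eqref{bound} and induction, its valuation in $U^jH$ is at least $i+j+1$. So $U^jH\equiv0\pmod{3^{j+2}}$.

Let $\ell=5$. In the basis $5^{i-1}y^i$, the $(i,i')$ entry of $U/5$ has valuation at least $\frac23(i+i')-2$. So this matrix is integral, and vanishes modulo $5$ for $i+i'\ge4$. We compute $Uy\equiv60y+75y^2\pmod{125}$ and $Uy^2\equiv y\pmod5$. Thus $U/5$ acts modulo $5$ on the first two coordinates by $(u,u')\mapsto(2u+u',3u)$. Starting from $UH/5$, the coordinates run through the cycle $(4,0)$, $(3,2)$, $(3,4)$, $(0,4)$. Now $5^{-j}U^jZ\equiv(u+3)y$, and $u$ is never $2$.

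Let $\ell=7$. We compute
\begin{equation}\label{ymod49}
y\equiv q+5q^2+14q^3+44q^4+7q^5+21q^6+35q^7+2q^8+16q^9+35q^{10}+q^{11}+\cdots\pmod{49}.
\end{equation}
Consider the series $uy+\sum_{e\ne y}\alpha_ee$ with $u\in\Z_7$ and $\nu(\alpha_e)\ge|e|/2$. By \eqref{bound}, $UH/7$ has this shape, and $U/7$ preserves the shape and multiplies $u$ by $35/7$ modulo $7$. Since $2206741887/7\equiv5\pmod7$, we obtain
\begin{equation}\label{Hmod49}
7^{-j}U^jH\equiv u_jy\pmod{49},\qquad u_j\equiv5^j\pmod7.
\end{equation}
This completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{F3three} and \eqref{F3seven}]
The cases $j=0$ are in \cite{JS}. The others follow from \eqref{Trace} and Lemma \ref{LemZ}, since $5$ has order $6$ modulo $7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain} for $F3$]
Since $\cS_{F3}$ has pure weight, Lemma \ref{LemKatz} spreads the congruence to all $n$ if $\ell=2$, and to the class of $d_0$ if $\ell$ is odd. As $\spt_{F3}(1)=1$, this excludes $\ell=2$ and the inert class for $\ell=3$. When $v\ge1$ we have $16s_{F3}(d)\equiv B(d)\pmod\ell$. So \eqref{Hecke} and the values $B(7)=23$, $B(15)=1$, $B(39)=236$ exclude the other nonsplit classes for $\ell=3$. Lemma \ref{LemW} excludes all nonsplit classes for $\ell\ge5$. Thus $d_0$ is split and $v=2j<k$.

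Let $j=0$. The coefficient of $q^\ell$ in $\vartheta\cS_{F3}$ gives $\sum s_{F3}(8\ell-r^2)=\ell+1$, summed over odd $r$ with $0<r<\sqrt{8\ell}$. For $\ell\ge11$ all these indices lie in the class of $d_0$, a contradiction. For $\ell=3,5,7$ we have $\spt_{F3}(\ell)=\ell$, so $k=1$.

Let $j\ge1$ and $\ell=3$. By Lemma \ref{LemZ}, the residue of $3^{-2j-1}s_{F3}(23\cdot9^j)$ modulo $3$ does not depend on $j$. Since $s_{F3}(207)=-621$, it is nonzero, and so $k=2j+1$.

Let $j\ge1$ and $\ell\in\{5,7\}$. The values of $1/x$ in discriminant $-31$ are the roots of $z^3-405z^2+39536586z-297^4$. As $1/y=1/x-256$, we find that $\Tr_{31}(y)$ is $1$ modulo $5$ and $-1$ modulo $7$. By Lemma \ref{LemZ} we must have $\ell=7$ and $6\mid j$.

Suppose then that $k\ge2j+2$, and let $\mathcal T=T_{11}-11^2-11^{-1}$. By \eqref{TrHecke} and \eqref{Trace}, $\Tr_{31}(7^{-j}U^j\mathcal TZ)\equiv0\pmod{49}$. We have $\mathcal T\Theta F=\Theta F'$, where $F'$ is $W_2$-invariant of weight $-2$, has no constant term, and has principal part supported on $q^{-1}$ and $q^{-11}$. As in Lemma \ref{LemZ}, $UF'\equiv0\pmod7$. Multiplying by $(AE)^7$ shows that $UF'/7$ is a cusp form of weight $40$ modulo $7$. By (F3), two more applications of $U$ lower its filtration to at most $4$, where there are no cusp forms. So $U^jF'\equiv0\pmod{49}$. The proof of \eqref{Hmod49} shows that $7^{-j}U^j\mathcal TH$ is a multiple of $y$ modulo $49$. By \eqref{ymod49} and \eqref{Hmod49}, the multiple is $u_j(11-11^2-11^{-1})\equiv28u_j$. Its trace is nonzero modulo $49$, a contradiction. So $k=2j+1$.

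Finally let $j\ge1$ and $\ell\ge11$. Modulo $\ell$, let $\mathcal V$ be the space of $W_2$-invariant functions $f/E_{\ell-1}$ with $f\in S_{\ell-1}(\Gamma_0(2))$. By (F3), $\mathcal V$ is stable under $U$ and contains $UH$. By (F4), $U$ is bijective on $\mathcal V$, since $S_4(\Gamma_0(2))=0$.

We claim that $U$ lies in the algebra $\mathbb T$ generated on $\mathcal V$ by the $T_Q$ with $Q\nmid2\ell$. Suppose the coefficients of $f\in\mathcal V$ vanish at all indices prime to $2\ell$. Then $\Theta f=f_1(2\tau)$ with $f_1$ of level one, by \cite[Lemma II.5.9]{Mazur}. Invariance under $W_2$ makes $f_1(\tau)$ a multiple of $f_1(2\tau)$, so $f_1=0$, and $f=0$ by (F2). It follows that taking the first coefficient of $Tf$ defines a map $\mathbb T[U]\to\mathcal V^*$ which is injective, and which is already surjective on $\mathbb T$. This proves the claim.

The $f\in\mathcal V$ with $\Tr_d(f)=0$ whenever $\leg{-d}\ell=1$ form a $\mathbb T$-module, by \eqref{TrHecke}. It contains $U^jH$ by \eqref{Trace}, and so it contains $UH$. Hence
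\[
B'=\ell^{-1}\bigl(B|T(\ell^2)-B\bigr)=q^{-\ell^2/8}+O(q^{7/8})
\]
vanishes modulo $\ell$ at these $d$. As in the case $j=0$, the coefficient of $q^\ell$ in $\vartheta B'$ is then divisible by $\ell$. However, $\vartheta B'-A$ has weight $2$, no pole at $0$, no constant term, and an integral principal part with exponents prime to $\ell$. It is therefore the derivative of an $\ell$-integral polynomial in $\eta_1^{24}/\eta_2^{24}$. So the coefficient in question is congruent to $24$, a contradiction.
\end{proof}

\section{Congruences for $S_{G4}(q)$ and $S_{AG4}(q)$}

Choi, Kang, and Lovejoy \cite{CKL} proved lower bounds for the $5$-adic valuation of $U^vg$. We need upper bounds.

\begin{lemma}\label{Lemg}
Let $\ell=5$ and $v\ge1$. Then $g$ does not vanish modulo $5^{v+1}$ on any class of valuation $v$. If $v\ge2$, then $U^vg\not\equiv0\pmod{5^v}$.
\end{lemma}
\begin{proof}
Let $\gamma=g(\tau)/g(25\tau)$ and
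\[
G=\vartheta(5\tau)^2/\vartheta(\tau)^2=q-2q^2+3q^3-6q^4+11q^5-16q^6+24q^7-\cdots.
\]
We write $U^vg=g(5\tau)L_v$ for odd $v$ and $U^vg=gL_v$ for even $v$. Then $L_1=5G$ by \cite{CKL}, $L_{2i}=UL_{2i-1}$, and $L_{2i+1}=U(\gamma L_{2i})$.

Modulo $5$ the modular unit $G$ is a coordinate on $X_0(2)$ with its pole at the supersingular point. The modular unit $\gamma\equiv g^{-24}$ has a triple zero there. So $\nu(G)=-\mathfrak h$, and $\nu(\gamma)=3\mathfrak h$ for $\mathfrak h<1/6$. The pole of $\gamma$ at the cusp $0$ has order $4$ and is removed by $U$. By \eqref{Lubin}, the coefficients of $G^j$ in $UG^n$ and $U(\gamma G^n)$ have valuations at least $(5j-n-6)/6$ and $(5j-n-3)/6$. We compute
\begin{align*}
UG&=11G-60G^2+\cdots,&UG^2&=-24G+675G^2+\cdots,\\
U(\gamma G)&=-20G+305G^2+\cdots,&U(\gamma G^2)&=24G+\cdots.
\end{align*}
By induction it follows that
\begin{align*}
5^{-i}L_{2i-1}&=\alpha G+\beta G^2+\sum_{j\ge3}\alpha_jG^j,&\nu(\alpha_j)&\ge(5j-10)/6,\\
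5^{-i}L_{2i}&=\alpha'G+5\beta'G^2+\sum_{j\ge3}\alpha_j'G^j,&\nu(\alpha_j')&\ge(5j-8)/6,
\end{align*}
with integral coefficients. Modulo $5$ we have $(\alpha',\beta')\equiv(\alpha+\beta,3\alpha)$, and the next pair $(\alpha,\beta)$ is $(\alpha'-\beta',\alpha')$. Both maps are invertible, so neither pair is ever zero modulo $5$.

For $v=2i$, one of $5^{-i}U^vg$ and $5^{-i-1}U^vg$ reduces to a nonzero combination of $gG$ and $gG^2$, and for $i=1$ it is the first. The filtration is $9/2$ or $17/2$. By Lemma \ref{LemKO} this reduction vanishes on neither class, which gives both claims for even $v$.

For $v=2i-1$ the valuation of $U^vg$ is exactly $i$, and $5^{-i}L_v\equiv\alpha G+\beta G^2+5\epsilon G^3\pmod{25}$. The two classes correspond to the exponents $\pm1$ and $\pm2$ modulo $5$. The coefficients of $q$, $q^4$, $q^6$ and of $q^2$, $q^3$, $q^7$ are
\[
\alpha,\quad-6\alpha+10\beta-30\epsilon,\quad-16\alpha+55\beta-310\epsilon;\qquad
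\beta-2\alpha,\quad3\alpha-4\beta+5\epsilon,\quad24\alpha-112\beta+840\epsilon.
\]
If either triple vanishes modulo $25$, then $\alpha\equiv\beta\equiv0\pmod5$. So each class has a coefficient of valuation at most $i+1$, which suffices for $i\ge2$. For $i=1$ we use $L_1=5q-10q^2+\cdots$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain} for $G4$ and $AG4$]
The effect of Lemma \ref{LemKatz} is to replace $r$ by $ur$ in the quadratic polynomials of \eqref{genG}. This changes nothing modulo $3$. So for $\ell=3$ the congruence would hold modulo $3$ for all $n$, which is false.

For $u\equiv1\pmod{32}$ it changes nothing modulo $4$. So for $\ell=2$ and $k\ge2$ we would get a congruence modulo $4$ on a residue class modulo $8$. But $-\spt_{G4}(n)$ is $1,2,1,5,2,10,125,218$ at $n=3,5,6,7,8,9,18,20$, and $-\spt_{AG4}(n)$ is $1,2,5,3,10,6,215,366$ at $n=1,3,5,6,7,8,18,20$. These values also exclude $k=1$.

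Let $\ell\ge5$. By Corollary \ref{CorSep}, $g$ vanishes modulo $\ell^k$ on the class of $d_0$.

Suppose $v=0$. The class is inert, as $g(-1)=1$, so modulo $\ell$ we have $\chi g=g-(Ug)^\ell$. The form $\ell g|T(\ell^2)$ has weight $1/2$ and is congruent to $g^{\ell^2}\pm\chi g$. Thus $(g^\ell\mp Ug)^\ell$ has filtration at most $1/2$. By (F1), $g^\ell\mp Ug$ has filtration at most $1-\ell/2$. It is a nonzero form on $\Gamma_0(2)$ with the multiplier of $g^\ell$, and its only pole has order $\ell/24$. The valence formula gives $(1-\ell/2)/4\ge-\ell/24$, which is false.

So $v\ge1$, and Corollary \ref{CorSep} and Lemma \ref{LemP} give $\ell\le11$. For $\ell=7,11$ the cusp form $Ug$ has weight $\ell/2$ modulo $\ell$, and its orders at the cusps determine it up to a scalar:
\[
Ug\equiv-5\eta_2^{10}/\eta_1^3\pmod7,\qquad Ug\equiv3\eta_1^9\eta_2^2\pmod{11}.
\]
For the same reason each eta quotient is an eigenform of $U^2$. The eigenvalue is the coefficient of $q^{17\cdot49/24}$ or $q^{13\cdot121/24}$, which is $5$ modulo $7$ or $9$ modulo $11$. The two expansions begin $q^{17/24}(1+3q-q^2)$ and $q^{13/24}(1-9q)$, so for odd $v$ the form $U^vg$ vanishes on neither class. For even $v$ it is a nonzero cusp form of filtration $\ell-\frac12$, since weight $\frac12$ is excluded by the valence formula. Lemma \ref{LemKO} then gives the same conclusion.

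Thus $\ell=5$, and Lemma \ref{Lemg} excludes $v<k$. If $v=k$, then Lemma \ref{LemKatz} with $u\equiv-1\pmod{5^k}$ gives $U^kg\equiv0\pmod{5^k}$. So $k=1$ by Lemma \ref{Lemg}.
\end{proof}

\section{Congruences for $S_{J1}(q)$, $S_{J2}(q)$, and $S_{J3}(q)$}

In this section $U$ always refers to the prime $3$. We put $\xi=\eta_9^3/\eta_1^3$ and $\omega=\eta_3^{12}/\eta_1^{12}$.

\begin{proof}[Proof of \eqref{J2new}]
Let $3^k\mid n$ with $1\le k\le3$, so that $i\equiv-1\pmod3$ in \eqref{PDE}. Then $\spt_{J2}(n)\equiv2\sum_it(i,n)/i\pmod{3^k}$. Here $1/i\equiv-(i+2)\pmod9$. Also $3\mid t(i,n)$, because $T$ is a series in $z^3$ modulo $3$. Logarithmic differentiation gives $\sum(2i+1)t(i,n)q^n=aT(1)$. So $-\spt_{J2}(n)$ is congruent to the coefficient of $q^{n-1/8}$ in $(a+3)\eta_3^8/\eta_1^3$. By \eqref{cubic}, the terms with $3\mid n$ sum to $3(a_3+1)c_3^2\eta_9^3/\eta_3^2$, which is divisible by $27$.
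\end{proof}

\begin{proof}[Proof of \eqref{J3new}]
Let $W=(q^3;q^3)_\infty^3/(q;q)_\infty^2=\sum W_nq^n$. The series $R(1)$ is the sixth order mock theta function $\beta(q)$, whose coefficient of $q^{3n+1}$ is $W_n$ \cite{ZS}. By \eqref{cubic} and \eqref{genJ}, $2\sum\spt_{J3}(3n+1)q^n=(a-1)W$. We claim that
\[
2\spt_{J3}(3n+1)\equiv3n(7-6n)W_n\pmod{81},
\]
which gives \eqref{J3new}. With $L=\Theta W/W=2\Phi(q)-9\Phi(q^3)$, the claim is that $(a-1)/3\equiv7L-6L^2-6\Theta L\pmod{27}$. We use Besge's formula $12\Phi^2=\sum(5\sigma_3(n)+(1-6n)\sigma(n))q^n$. The coefficient of $q^n$ on the right is then congruent to
\[
\sum_{e\mid n}(12e-10e^3)-\sum_{e\mid n,\ 3\mid e}3e.
\]
Each divisor $e$ contributes $2\leg e3$ modulo $27$, as required.
\end{proof}

\begin{proof}[Proof of \eqref{J1new}]
Let $Y=\eta_3^6/\eta_1^3$ and $Y'=\eta_1^6/\eta_3^3$. By \eqref{cubic} and \eqref{genJ}, $U\cS_{J1}=3Y$. We have the classical relations $U\xi=9\omega$, $U\xi^2=6\omega+243\omega^2$, and $\xi^3=\omega(3\tau)(1+9\xi+27\xi^2)$. By induction they give $U\xi^i=\sum_j\mu_{i,j}\omega^j$ with $\nu(\mu_{i,j})\ge(9j-3i-2)/2$. Also
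\[
U(Y\omega^i)=Y'\sum_j\mu_{4i+1,i+j}\omega^j,\qquad U(Y'\omega^i)=Y\sum_j\mu_{4i-2,i+j}\omega^j.
\]
In particular $UY=9Y'\omega$ and $U(Y'\omega)=Y(6+243\omega)$. Another induction now gives
\begin{align*}
U^{2n+1}\cS_{J1}&=3^{3n+1}Y\sum_{i\ge0}\alpha_i\omega^i,&&\nu(\alpha_0)=0,\quad\nu(\alpha_i)\ge4i,\\
U^{2n+2}\cS_{J1}&=3^{3n+3}Y'\sum_{i\ge1}\beta_i\omega^i,&&\nu(\beta_1)=0,\quad\nu(\beta_i)\ge4i-1\text{ for }i\ge2.
\end{align*}
After removing the displayed powers of $3$, these are unit multiples of $Y$ and $Y'\omega$ modulo $81$. We have
\[
Y=q^{5/8}+3q^{13/8}+\cdots,\qquad Y'\omega=\eta_3^9/\eta_1^6=q^{7/8}+6q^{15/8}+27q^{23/8}+\cdots.
\]
By \eqref{cubic}, $3$ divides $Y(d')$ for $d'\equiv1\pmod3$, and $27$ divides $(Y'\omega)(d')$ for $d'\equiv2\pmod3$. This proves \eqref{J1new}. It also shows that the exponent $e(n)$ is attained on every class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain} for $J1$, $J2$, and $J3$]
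Let $\ell\ge5$. If $d_0$ is nonsplit, Corollary \ref{CorSep} shows that $\cS_{J1}$ vanishes modulo $\ell$ on its class, contrary to Lemma \ref{LemW}. If $d_0$ is split, we contradict Lemma \ref{LemMock}. For $J1$ we apply that lemma to $\M/12$ on the terms with $n\equiv0\pmod3$. For $J2$ and $J3$ we apply it to $D$ on the terms with $n\equiv2\pmod3$, where $\cS_{J1}$ is modular.

The terms with $n\equiv1\pmod3$ avoid the nonholomorphic parts. For $\ell=2$, Lemma \ref{LemKatz} spreads the congruence modulo $2$ to all of them. This is impossible, as $\spt_{J1}(1)=\spt_{J2}(1)=1$ and $\spt_{J3}(4)=3$. So $\ell=3$, and there are three cases.

Suppose $b\equiv1\pmod3$. The same spreading, modulo $3$, excludes $J1$ and $J2$. For $J3$, Lemma \ref{LemKatz} gives $us_{J1}(d)\equiv D(d)\pmod{3^k}$ when $u^2d\equiv d_0\pmod{3^k}$. Since $s_{J1}(7)=D(7)=1$, we get $b=1$. Since $s_{J1}(31)=8$ and $D(31)=2$, we then get $31\equiv7\cdot16\pmod{3^k}$. So $k\le4$.

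Suppose $b\equiv0\pmod3$. Lemma \ref{LemMock} excludes $J1$. We choose $i_0\equiv-1\pmod3$ with $2b+i_0(i_0+1)\equiv0\pmod{3^k}$. For $n\equiv b\pmod{3^k}$, \eqref{PDE} gives
\[
\sum_i(i-i_0)\rho(i,n)\equiv2\sum_i\frac{t(i,n)}{i+i_0+1}\pmod{3^k}.
\]
For $i\equiv-1\pmod3$, the factor $1/(i+i_0+1)$ agrees modulo $3^k$ with a polynomial in $2i+1$. So the right side comes from a sum of admissible quasimodular forms. On our progression $\cS_{J3}$ and $\cS_{J2}$ differ from this sum by $i_0D$ and $(i_0+1)D$. Lemma \ref{LemMock} therefore excludes $J3$, and for $J2$ it gives $i_0\equiv-1\pmod{3^k}$, that is, $b=0$.

We now apply Lemma \ref{LemKatz} to the right side, which replaces $2i+1$ by $u(2i+1)$. We take $n=3$, where the nonzero terms are $t(2,3)=6$ and $t(-1,3)=3$, and choose $u$ with $23u^2\equiv-1\pmod{3^{k+1}}$. The result is
\[
\frac6{5u-1}-\frac3{u+1}=\frac{9(1-u)}{(5u-1)(u+1)}\equiv0\pmod{3^k}.
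\]
Since $\nu(u-1)=1$, we have $k\le3$.

Suppose $b\equiv2\pmod3$. For $J1$ the congruence spreads to the class of $d_0$. As the exponent in \eqref{J1new} is attained, $k\le e(b)$ when $v<k$. This inequality is automatic when $3^k\mid8b-1$.

For $J2$ and $J3$, Lemma \ref{LemMock} excludes the split classes. For the others we claim that
\begin{equation}\label{Dperiod}
U^3D+UD=27a^2\eta_3^9/\eta_1^{12}.
\end{equation}
The nonholomorphic parts on the left cancel, because $\phi(9r)=-\phi(3r)$. The completion of $\eta_1^3D$ has weight $2$ on $\Gamma_0(3)$, and $\xi$ is a function on $\Gamma_0(9)$. So $\eta_3^3(U^3D+UD)$ has weight $2$ on $\Gamma_0(3)$, and it vanishes at $\infty$. The coefficients of $\eta_3D$ grow polynomially, so as $\tau\to0$ the series $U^3D+UD$ has exponential growth at most that of $\eta_3^{-27}$. This is the growth of $\eta_3^9/\eta_1^{12}$. Hence $(U^3D+UD)\eta_1^{12}/\eta_3^9$ lies in $M_2(\Gamma_0(3))$, which is spanned by $a^2$. Its constant term is $D(135)+D(15)=26+1$, which proves \eqref{Dperiod}.

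Every nonsplit class of positive valuation contains one of $15\cdot9^i$, $39\cdot9^i$, $63\cdot9^i$. By \eqref{Dperiod}, $D$ is $\pm1$, $\pm3$, $\pm5$ modulo $27$ at these indices. By Lemma \ref{LemKatz} and \eqref{J1new}, the congruence would make $D$ vanish modulo $3$ if $d_0$ is in the class of $15$, and modulo $9$ on any other such class when $k\ge2$. Both are impossible. Finally $k=1$ fails because $\spt_{J2}(2)=2$ and $\spt_{J3}(2)=1$.
\end{proof}

\section{Concluding Remarks}

One might expect every Ramanujan congruence with composite modulus to come from Theorem \ref{ThmMain} by the Chinese remainder theorem. This is false. We have
\[
\spt_{F3}(3375n+1997)\equiv0\pmod{3375},
\]
although $F3$ has no Ramanujan congruence modulo $125$. Indeed, the index here is $225d$ with $d\equiv71\pmod{120}$, so \eqref{F3three} gives divisibility by $27$. Modulo $5$ the function $y\equiv\Delta_8$ satisfies $T_3y\equiv36y\equiv y$. Hence $\Tr_{9d}(y)\equiv0\pmod5$ by \eqref{TrHecke}, and \eqref{Trace} and Lemma \ref{LemZ} give divisibility by $125$. A classification for all $m$ would have to control such Hecke eigenvalues, and we have not attempted it.

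The fifteen congruences of \cite{JS} are explained there by spt-crank-type functions. It would be interesting to have a combinatorial explanation for any of the new congruences in Theorem \ref{ThmNew}.

\begin{thebibliography}{99}
\bibitem{AB} S. Ahlgren and M. Boylan, Arithmetic properties of the partition function, Invent. Math. 153 (2003).
\bibitem{AK} S. Ahlgren and B. Kim, Congruences for a mock modular form on $\mathrm{SL}_2(\Z)$ and the smallest parts function, arXiv:1706.07453.
\bibitem{Andrews} G. E. Andrews, The number of smallest parts in the partitions of $n$, J. Reine Angew. Math. 624 (2008).
\bibitem{AG} A. O. L. Atkin and F. G. Garvan, Relations between the ranks and cranks of partitions, Ramanujan J. 7 (2003).
\bibitem{BRR} O. Beckwith, M. Raum, and O. K. Richter, Nonholomorphic Ramanujan-type congruences for Hurwitz class numbers, Proc. Natl. Acad. Sci. USA 117 (2020).
\bibitem{BBG} J. M. Borwein, P. B. Borwein, and F. G. Garvan, Some cubic modular identities of Ramanujan, Trans. Amer. Math. Soc. 343 (1994).
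\bibitem{Bringmann} K. Bringmann, On the explicit construction of higher deformations of partition statistics, Duke Math. J. 144 (2008).
\bibitem{BO} J. H. Bruinier and K. Ono, Algebraic formulas for the coefficients of half-integral weight harmonic weak Maass forms, Adv. Math. 246 (2013).
\bibitem{CKL} D. Choi, S.-Y. Kang, and J. Lovejoy, Partitions weighted by the parity of the crank, J. Combin. Theory Ser. A 116 (2009).
\bibitem{Edixhoven} B. Edixhoven, On the $p$-adic geometry of traces of singular moduli, Int. J. Number Theory 1 (2005).
\bibitem{Garvan1} F. G. Garvan, Congruences for Andrews' smallest parts partition function and new congruences for Dyson's rank, Int. J. Number Theory 6 (2010).
\bibitem{Garvan2} F. G. Garvan, Congruences for Andrews' spt-function modulo powers of $5$, $7$ and $13$, Trans. Amer. Math. Soc. 364 (2012).
\bibitem{HS} M. D. Hirschhorn and J. A. Sellers, Arithmetic properties of partitions with odd parts distinct, Ramanujan J. 22 (2010).
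\bibitem{JS} C. Jennings-Shaffer, Exotic Bailey-Slater spt-functions III: Bailey pairs from groups B, F, G, and J, arXiv:1504.05120.
\bibitem{Jochnowitz} N. Jochnowitz, A study of the local components of the Hecke algebra mod $l$, Trans. Amer. Math. Soc. 270 (1982).
\bibitem{Katz73} N. M. Katz, $p$-adic properties of modular schemes and modular forms, Lecture Notes in Math. 350 (1973).
\bibitem{Katz76} N. M. Katz, $p$-adic interpolation of real analytic Eisenstein series, Ann. of Math. 104 (1976).
\bibitem{Katz77} N. M. Katz, A result on modular forms in characteristic $p$, Lecture Notes in Math. 601 (1977).
\bibitem{KO} I. Kiming and J. B. Olsson, Congruences like Ramanujan's for powers of the partition function, Arch. Math. 59 (1992).
\bibitem{Mazur} B. Mazur, Modular curves and the Eisenstein ideal, Publ. Math. IH\'ES 47 (1977).
\bibitem{Mertens} M. H. Mertens, Eichler-Selberg type identities for mixed mock modular forms, Adv. Math. 301 (2016).
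\bibitem{Ono} K. Ono, Congruences for the Andrews spt function, Proc. Natl. Acad. Sci. USA 108 (2011).
\bibitem{Patkowski} A. E. Patkowski, A strange partition theorem related to the second Atkin-Garvan moment, arXiv:1408.3875.
\bibitem{Radu} C.-S. Radu, Proof of a conjecture by Ahlgren and Ono on the non-existence of certain partition congruences, Trans. Amer. Math. Soc. 365 (2013).
\bibitem{Rolen1} L. Rolen, Class polynomial obstructions to canonical congruences for the smallest parts function, arXiv:2610.27145.
\bibitem{Rolen2} L. Rolen, Ramanujan-type congruences for the smallest parts function, arXiv:2611.04178.
\bibitem{Serre73} J.-P. Serre, Formes modulaires et fonctions z\^eta $p$-adiques, Lecture Notes in Math. 350 (1973).
\bibitem{Serre76} J.-P. Serre, Divisibilit\'e de certaines fonctions arithm\'etiques, Enseign. Math. 22 (1976).
\bibitem{Treneer} S. Treneer, Congruences for the coefficients of weakly holomorphic modular forms, Proc. London Math. Soc. 93 (2006).
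\bibitem{Wang} W. Wang, A classification of simple congruences for modular and mock modular forms of weights $1/2$ and $3/2$, arXiv:2612.08983.
\bibitem{Yang} Y. Yang, Modular forms of half-integral weights on $\mathrm{SL}(2,\Z)$, Nagoya Math. J. 215 (2014).
\bibitem{Zagier} D. Zagier, Traces of singular moduli, in Motives, Polylogarithms and Hodge Theory, Part I, International Press, 2002.
\bibitem{ZS} W. Zhang and J. Shi, Congruences for the coefficients of the mock theta function $\beta(q)$, Ramanujan J. 49 (2019).
\bibitem{Zwegers} S. Zwegers, Multivariable Appell functions and nonholomorphic Jacobi forms, Res. Math. Sci. 6 (2019).
\end{thebibliography}

\end{document}
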